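\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\title{Sharp analytic continuation of residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a holomorphic mapping $f$ that defines a complete intersection, the iterated Mellin transform of the residue integral is known to be analytic in some half space containing the origin. We find the largest tube domain in which it is analytic for all complete intersections of a given multiplicity. For arbitrary $f$ we give a necessary and sufficient condition for analyticity at the origin, and we identify the polar set with the zero set of an ideal of Bernstein--Sato type.
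\end{abstract}

\maketitle

\section{Introduction}

Consider holomorphic functions $f_1,\ldots,f_r$, none identically zero, on a connected $n$-dimensional complex manifold $X$, and write $r=p+q$. Given an integer $N\geq 1$ and a test form $\varphi\in\mathscr{D}_{n,n-p}(X)$, put
\begin{equation*}
\Gamma_{f^N}^{\varphi}(\lambda)=
\int_X \frac{\debar |f_1|^{2\lambda_1}\wedge\cdots\wedge\debar |f_p|^{2\lambda_p}\,
|f_{p+1}|^{2\lambda_{p+1}}\cdots|f_r|^{2\lambda_r}}{f_1^N\cdots f_r^N}\wedge\varphi
\end{equation*}
when all $\real\lambda_j$ are large. For $N=1$ this is, up to sign, the iterated Mellin transform of the residue integral of Coleff--Herrera, \cite{CH}, and Passare, \cite{Pa}. It extends meromorphically to $\C^r$.

We say that $f$ is a \emph{complete intersection at} $x$ if those $f_j$ that vanish at $x$ form a regular sequence in $\cO_x$. If there are $k$ of them, the \emph{multiplicity} of $f$ at $x$ is the codimension in $\cO_x$ of the ideal generated by them and $n-k$ generic linear forms. A subtuple is then also a complete intersection at $x$, of no larger multiplicity.

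Answering a question of Yger, Samuelsson proved in \cite{Sam} that if $f$ is a complete intersection at every point, then $\Gamma_{f^N}^{\varphi}$ is analytic in a half space $\{\real\lambda_j>-\epsilon,\ 1\leq j\leq r\}$, with some $\epsilon>0$ that does not depend on $N$. The value at the origin is the Coleff--Herrera--Passare current. In this paper we determine how large $\epsilon$ can be taken, when the hypothesis can be dropped, and where exactly the poles are. Put $\lambda_j^-=\max(-\real\lambda_j,0)$.

\begin{theorem}\label{sharp}
Assume that $f$ is a complete intersection of multiplicity at most $e$ at each point of $\operatorname{supp}\varphi$. Then, for every $N$, the function $\Gamma_{f^N}^{\varphi}$ is analytic in
\begin{equation*}
\Omega_e=\Big\{\lambda\in\C^{r};\ \lambda_1^-+\cdots+\lambda_p^-+\max_{j>p}\lambda_j^-<1/e\Big\},
\end{equation*}
where the maximum is omitted if $q=0$. In particular one can take
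\begin{equation*}
\epsilon=\frac{1}{(p+1)e}\quad\text{if } q\geq 1,\qquad \epsilon=\frac{1}{pe}\quad\text{if } q=0.
\end{equation*}
This is optimal for all $p$, $q$ and $e\geq 2$: every real boundary point of $\Omega_e$ is a pole of $\Gamma_f^{\varphi}$ for some $\varphi$ and some polynomial mapping $f$ on $\C^r$ that satisfies the hypothesis.
\end{theorem}

If $e=1$, the $f_j$ that vanish at a point are part of a coordinate system, and the only poles are along $\lambda_j=-1,-2,\ldots$. For non-constant polynomials one can take $e=\deg f_1\cdots\deg f_r$, by B\'ezout's theorem.

Now let $f$ be arbitrary. Put $F=f_1\cdots f_r$ and $I=\{1,\ldots,p\}$, and for $J\subseteq\{1,\ldots,r\}$ put
\begin{equation*}
f_J=(f_j)_{j\in J},\qquad Z_J=\{f_J=0\},\qquad \theta_J=\bigwedge_{j\in J}\frac{df_j}{f_j}.
\end{equation*}
By a \emph{resolution} we mean a proper modification $\pi\colon Y\to U$ of a coordinate neighborhood $U\subseteq X$ such that $Y$ is smooth and $\pi^*F$ is locally a monomial times a unit. Resolutions exist near every point, \cite{Hi}. A \emph{divisor over $X$} is an irreducible component $E$ of $\{\pi^*F=0\}$ in some resolution. We let $S_E$ be the set of $j$ such that $\pi^*f_j$ vanishes on $E$. We call $E$ \emph{logarithmic} if $\pi^*(\theta_I\wedge\psi)$ has a pole along $E$ for some holomorphic $(n-p)$-form $\psi$ on $U$.

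\begin{theorem}\label{origin}
For any $f$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma_{f^N}^{\varphi}$ is analytic at the origin for all $N$ and $\varphi$.
\item[(ii)] For each logarithmic divisor $E$, we have $S_E\subseteq I$, and $\pi(E)$ is an irreducible component of $Z_{S_E}\cap U$ of codimension $|S_E|$.
\end{itemize}
Suppose that they hold, and let $W$ be the union of the components of $Z_I$ of codimension $p$. Then the currents $\varphi\mapsto\Gamma_{f^N}^{\varphi}(0)$ are supported in $W$, and $(f_1,\ldots,f_p)$ and all $(f_1,\ldots,f_p,f_j)$, $j>p$, are complete intersections at every point of $W$.
\end{theorem}

Thus analyticity at the origin forces a complete intersection wherever the resulting current is non-zero.

Finally we describe all poles for an individual $f$. Let $\cD$ be the ring of germs at $x\in X$ of holomorphic differential operators, and let $s=(s_1,\ldots,s_r)$. For an integer $k\geq 0$, let $B_k$ be the ideal of all $b\in\C[s]$ for which there is an equation
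\begin{equation}\label{funceq}
b(s)\,d(f_1^{s_1})\wedge\cdots\wedge d(f_p^{s_p})\,f_{p+1}^{s_{p+1}}\cdots f_r^{s_r}
=P(s)\,f_1^{s_1+k}\cdots f_r^{s_r+k}
\end{equation}
near $x$, where $P(s)$ is a $p$-form with coefficients in $\cD[s]$.

\begin{theorem}\label{polar}
Let $f$ be arbitrary and let $\real\lambda^0_j\geq -k$ for all $j$. Then $\Gamma_{f^N}^{\varphi}$ is analytic at $\lambda^0$, for all $N$ and all $\varphi$ supported in some neighborhood of $x$, if and only if $b(\lambda^0)\neq 0$ for some $b\in B_k$.
\end{theorem}

It is pointed out in \cite{Sam} that the usual Bernstein--Sato equations in several variables do not yield analyticity at the origin. By Theorems \ref{sharp} and \ref{polar}, every complete intersection nevertheless satisfies an equation \eqref{funceq} with $k=0$ and $b(0)\neq 0$. Note that the necessity in Theorems \ref{origin} and \ref{polar} refers to all $N$ together. We make no claim about necessity for a single $N$.

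Let us place these results among earlier ones. For $r=1$ the analytic continuation goes back to Atiyah, \cite{At}, and Theorem \ref{sharp} amounts to the classical integrability of $|f|^{-2c}$ for $c<1/e$, cf.\ \cite{Sk}. For $r=2$, analyticity at the origin is due to Berenstein and Yger, see \cite{BGVY}. Passare and Tsikh, \cite{PT}, studied the meromorphic continuation for general $r$. After \cite{Sam}, Bj\"ork and Samuelsson, \cite{BS}, proved the corresponding result for smooth cut-offs on analytic varieties, assuming only that each $(f_1,\ldots,f_p,f_j)$ is a complete intersection. This is the condition that appears as necessary in Theorem \ref{origin}. L\"ark\"ang and Samuelsson Kalm, \cite{LS}, extended both results to currents of Cauchy--Fantappi\`e--Leray type on complex spaces. These three papers assume a complete intersection and leave the size of the domain unspecified, and we know of no earlier bound for $\epsilon$ when $p\geq1$ and $r\geq 2$. From \cite{Sam} we borrow two ideas: the use of \eqref{dbar} below to compare the poles of different currents, and a dimension count for pullbacks of forms.

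For one function, a counterpart of Theorem \ref{polar}, phrased in terms of the $V$-filtration, was proved by Davis, L\H{o}rincz and Yang, \cite[Theorem 1.8]{DLY}, building on Sabbah, \cite{Sab2}. Our proof in several variables rests on Kashiwara's conjugation functor, \cite{Ka}, and on Maisonobe's theorem on relative characteristic varieties, \cite{Ma}. It is guided by the description of $j_!$-extensions in \cite{WZ}; see \cite{BVWZ} and \cite{DY} for related structure theory.

Section \ref{sketch} explains the ideas in the simplest case. Section \ref{examples} proves the optimality in Theorem \ref{sharp} and illustrates Theorem \ref{origin}. The remaining proofs are in Section \ref{proofs}.

\section{The main ideas in a special case}\label{sketch}

Let $n=2$ and $p=q=1$, and let $(f_1,f_2)$ have an isolated zero of multiplicity $e$. Put $\gamma_\emptyset=|f_1|^{2\lambda_1}|f_2|^{2\lambda_2}/F^N$, and let $\gamma_j$ be the part of $\debar\gamma_\emptyset$ in which $\debar$ falls on the $j$th factor. We want the poles of $\gamma_1$.

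Each polar line $a_1\lambda_1+a_2\lambda_2+\beta=0$ comes from a divisor $E$. Here $a_j$ is the order of $f_j$ along $E$, and the order of $(df_1/f_1)\wedge d\zeta$ along $E$ is at most $\beta-1$, where $\zeta$ is a generic linear form. Now $\zeta$ satisfies a monic equation of degree $e$ over $\C\{f_1,f_2\}$. Hence there is a monic polynomial $P(\zeta;f_1)$ of degree $e$ with $|P|\leq C|f_2|$. Using $(f_1,\zeta)$ as variables of integration we find that
\begin{equation*}
|f_1|^{2\delta}|f_2|^{-2c}\,|(df_1/f_1)\wedge d\zeta|^2
\end{equation*}
is integrable for all $\delta>0$ and $c<1/e$. Along $E$ this gives $a_2\leq e\beta$. For similar reasons the polar lines of $\gamma_2$ and $\gamma_\emptyset$ satisfy $a_1\leq e\beta$. Since $\gamma_1=\debar\gamma_\emptyset-\gamma_2$, so do those of $\gamma_1$. The two inequalities keep the poles out of $\{\lambda_1^-+\lambda_2^-<1/e\}$.

The converse in Theorem \ref{origin} uses positivity. For suitable $\varphi$, the function $\Gamma_f^{\varphi}/(\lambda_1\cdots\lambda_p)$ is the Laplace transform of a positive measure, so divisors cannot cancel each other. If $f$ is not a complete intersection, the vanishing of a local cohomology group splits this transform into terms with too few poles to account for a logarithmic divisor.

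\section{Examples}\label{examples}

We first prove the optimality in Theorem \ref{sharp}, using the notation and Lemma \ref{poles} of Section \ref{proofs}. Let $m\geq 1$ and $e\geq 2$. On $\C^m$, with coordinates $(z_1,\ldots,z_{m-1},y)$, put
\begin{equation*}
f_i=z_i\quad(i<m),\qquad f_m=y^e-z_1-\cdots-z_{m-1}.
\end{equation*}
This is a complete intersection of multiplicity $e$ at the origin. At any other point, the $f_j$ that vanish have independent differentials. We claim that
\begin{equation*}
H=\{\lambda_1+\cdots+\lambda_m=-1/e\}
\end{equation*}
is a polar hyperplane, with $N=1$, both for $(p,q)=(m-1,1)$ and for $(p,q)=(m,0)$.

Let $J=\{1,\ldots,m-1\}$, let $\omega$ be the holomorphic form $F\theta_J\wedge dy$, and let $\chi\geq 0$ be a test function equal to $1$ near the origin. After the substitution $z=y^eu$, we see that $\gamma_J^1(\lambda).(\chi\,\omega\wedge d\bar y)$ is a non-zero constant times $\lambda_J$ times
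\begin{equation}\label{dirichlet}
\int |y|^{2e(\lambda_1+\cdots+\lambda_m)}\int\chi(y^eu,y)\,
\Big|1-\sum_{i<m}u_i\Big|^{2\lambda_m}\prod_{i<m}|u_i|^{2\lambda_i-2}\,dV(u)\,dA(y).
\end{equation}
The inner integral converges, even without $\chi$, if $\lambda_i>0$ for $i<m$, $\lambda_m>-1$ and $\sum\lambda_j<0$. Hence \eqref{dirichlet} converges if moreover $\sum\lambda_j>-1/e$. Convergence persists when the $\lambda_j$ increase, so the integral represents the analytic continuation at these points. Since $e\geq 2$, this region borders on an open piece of the real hyperplane $H$. As $\lambda$ approaches that piece, the part of \eqref{dirichlet} where $u$ and $y$ are small tends to $+\infty$. This settles the case $(m-1,1)$.

For the case $(m,0)$, equation \eqref{dbar} gives
\begin{equation*}
\gamma^1_{J\cup\{m\}}.(\bar y\chi\,\omega)=
\pm\gamma_J^1.(\chi\,\omega\wedge d\bar y)\pm\gamma_J^1.(\bar y\,\debar\chi\wedge\omega).
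\end{equation*}
The last test form vanishes near the origin. By Lemma \ref{poles} the last term thus has no pole along $H$, and the claim follows.

Now let $p$ and $q$ be arbitrary. A real boundary point of $\Omega_e$ satisfies $\sum_{j\in S}\lambda_j=-1/e$ for a non-empty set $S$ with at most one element larger than $p$. Use the functions above, with $m=|S|$, for the indices in $S$, and new independent coordinates for the other indices. For product test forms $\Gamma_f^{\varphi}$ factors, so it has a pole along this hyperplane for suitable $\varphi$.

Next we give two mappings with $n=p=2$ and $q=0$ whose zero set is the line $\{z_1=0\}$. If $f=(z_1,z_1+z_1^2z_2)$, then $\theta_I=dz_1\wedge dz_2/(1+z_1z_2)$ is holomorphic near the origin. There are no logarithmic divisors there, so $\Gamma_{f^N}^{\varphi}$ is analytic at $\lambda=0$, with value $0$. If instead $f=(z_1z_2,z_1(z_1+z_2))$, then
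\begin{equation*}
\theta_I=-\frac{2\,dz_1\wedge dz_2}{z_2(z_1+z_2)}.
\end{equation*}
Again the common component $\{z_1=0\}$ is not logarithmic. However, the exceptional divisor of the blow-up of the origin is, and its image is not a component of $Z_I$. By Theorem \ref{origin} there is a pole through $\lambda=0$.

\section{The proofs}\label{proofs}

Write $|f|^{2\lambda}=\prod_j|f_j|^{2\lambda_j}$ and $\lambda_J=\prod_{j\in J}\lambda_j$, and put
\begin{equation*}
\gamma_J^N(\lambda)=\lambda_J\,|f|^{2\lambda}F^{-N}\,\bar\theta_J.
\end{equation*}
Then $\Gamma_{f^N}^{\varphi}(\lambda)=\gamma_I^N(\lambda).\varphi$, and
\begin{equation}\label{dbar}
\debar\gamma_J^N=\sum_{j\notin J}\pm\gamma^N_{J\cup\{j\}}.
\end{equation}
For a divisor $E$ over $X$ let $a_E=(\ord_E\pi^*f_j)_j\in\N^r$, and put
\begin{equation*}
\beta_J(E)=1+\min_{\psi}\ord_E\pi^*(\theta_J\wedge\psi),
\end{equation*}
where $\psi$ ranges over the holomorphic $(n-|J|)$-forms on $U$. Forms with constant coefficients suffice. As $\pi^*\theta_J$ is a product of logarithmic $1$-forms, $\beta_J(E)\geq 0$. The divisor $E$ is logarithmic precisely when $\beta_I(E)=0$.

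For an $(n,0)$-form $\omega$ write $|\omega|^2=i^{n^2}\omega\wedge\bar\omega$, and let $\lambda$ be real. Computing on a resolution, we see that $|f|^{2\lambda}|\theta_J\wedge\psi|^2$ is integrable near $x$ if $\lambda_j>0$ whenever $f_j(x)=0$. In the other direction, suppose that $\psi$ realizes the minimum above and that this form is integrable near some point of $\pi(E)$. Looking at a generic point of $E$ we get
\begin{equation}\label{necessary}
a_E\cdot\lambda+\beta_J(E)>0.
\end{equation}

\begin{lemma}\label{poles}
Let $\pi\colon Y\to U$ be a resolution and let $\varphi$ be supported in $U$. Then $\gamma_J^N(\lambda).\varphi$ is meromorphic in $\C^r$, and its polar set is a union of hyperplanes
\begin{equation*}
a_E\cdot\lambda+\beta=0,\qquad \beta\in\N,\quad \beta\geq\beta_J(E).
\end{equation*}
For $\lambda$ in a bounded set, and locally in $U$, a product of such linear functions turns $\gamma_J^N$ into an analytic family of currents of bounded order.
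\end{lemma}

\begin{proof}
We may assume that $\theta_J\not\equiv0$ and that $\varphi=\phi\wedge\bar\psi$, with $\phi$ a test form of bidegree $(n,0)$ and $\psi$ holomorphic. A partition of unity on $Y$ reduces us to integrals
\begin{equation*}
\int\prod_k|y_k|^{2\mu_k}\,y_k^{-M_k}\,\bar y_k^{\,\beta_k-1}\;\Phi(y,\lambda)\,dV(y).
\end{equation*}
The product is over those $k$ for which $\{y_k=0\}$ lies in some divisor $E$, and $\mu_k=a_E\cdot\lambda$, $\beta_k=\beta_J(E)$. The function $\Phi$ is smooth and compactly supported in $y$ and entire in $\lambda$. Integrate by parts $L$ times in each $\bar y_k$. This produces the denominators $(\mu_k+\beta_k)\cdots(\mu_k+\beta_k+L-1)$, and an integral that converges for $\lambda$ in a given bounded set once $L$ is large.
\end{proof}

In particular, analyticity at the origin implies analyticity in a half space that contains the origin.

\begin{proposition}\label{slopes}
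Let $f$ be a complete intersection of multiplicity at most $e$ at $x$. For test forms supported near $x$, and for all $J$ and $N$, each polar hyperplane $a\cdot\lambda+\beta=0$ of $\gamma_J^N$, with $a\in\N^r$, satisfies
\begin{equation*}
\sum_{j\notin J}a_j\leq e\beta.
\end{equation*}
\end{proposition}

The proposition follows from an integrability estimate.

\begin{lemma}\label{integrable}
Under the same hypothesis $x$ has a neighborhood on which
\begin{equation}\label{form}
\prod_{i\in J}|f_i|^{2\delta}\prod_{j\notin J}|f_j|^{-2c}\;|\theta_J\wedge\psi|^2
\end{equation}
is integrable for all $J$, all $\delta>0$, all $0\leq c<1/e$ and all $(n-|J|)$-forms $\psi$ with constant coefficients.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{slopes}]
Take a resolution of a neighborhood as in Lemma \ref{integrable}. By \eqref{necessary},
\begin{equation*}
\delta\sum_{i\in J}(a_E)_i-c\sum_{j\notin J}(a_E)_j+\beta_J(E)>0
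\end{equation*}
for each $E$. Let $\delta\to0$ and $c\to1/e$, and apply Lemma \ref{poles}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{integrable}]
If $f_j(x)\neq0$, then the factors involving $f_j$ are bounded, and $df_j/f_j$ can be absorbed in $\psi$. We may therefore assume that $f(x)=0$. Let $g_1,\ldots,g_l$ be the $f_j$ with $j\notin J$. Choose generic linear forms $\zeta=(\zeta_1,\ldots,\zeta_l)$ and $z''=(z''_1,\ldots,z''_{n-r})$ that vanish at $x$. Finitely many such choices give forms $d\zeta\wedge dz''$ spanning all constant $(n-|J|)$-forms, so we may assume that $\psi=d\zeta\wedge dz''$. By symmetry it is enough to integrate over the set $\Sigma$ where $|g_1|\geq\cdots\geq|g_l|$.

For $1\leq\nu\leq l+1$ the germ
\begin{equation*}
G_\nu=(f_J,\zeta_1,\ldots,\zeta_{\nu-1},g_\nu,\ldots,g_l,z'')\colon(X,x)\to(\C^n,0)
\end{equation*}
is finite. Its degree is the multiplicity of $(f_J,g_\nu,\ldots,g_l)$, which is at most $e$. For $\nu\leq l$, the function $\zeta_\nu$ thus satisfies a monic equation of degree at most $e$ whose coefficients are holomorphic functions of $G_\nu$. In these coefficients, replace the arguments $g_\nu,\ldots,g_l$ by $0$. We obtain a polynomial
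\begin{equation*}
P_\nu=P_\nu(\zeta_\nu;f_J,\zeta_1,\ldots,\zeta_{\nu-1},z''),
\end{equation*}
monic of degree at most $e$ in $\zeta_\nu$, that belongs to the ideal $(g_\nu,\ldots,g_l)$. Hence $|P_\nu|\leq C|g_\nu|$ on $\Sigma$ near $x$.

Change variables by the finite mapping $G_{l+1}=(f_J,\zeta,z'')$, writing $w$ for the value of $f_J$. The integral of \eqref{form} over $\Sigma$ is then bounded by a constant times
\begin{equation}\label{triangular}
\int\prod_{i\in J}|w_i|^{2\delta-2}\prod_{\nu=1}^l
|P_\nu(\zeta_\nu;w,\zeta_1,\ldots,\zeta_{\nu-1},z'')|^{-2c}\,dV(w,\zeta,z''),
\end{equation}
taken over a small polydisc. If $P(t)=\prod_1^d(t-t_i)$ with $d\leq e$, H\"older's inequality gives
\begin{equation*}
\int_{|t|<1}|P|^{-2c}\,dA\leq\prod_{i=1}^d\Big(\int_{|t|<1}|t-t_i|^{-2cd}\,dA\Big)^{1/d}.
\end{equation*}
Since $cd<1$, this is bounded independently of the roots. Integrating in the order $\zeta_l,\ldots,\zeta_1,w,z''$, we conclude that \eqref{triangular} is finite.
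\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By a partition of unity we may assume that $\varphi$ is supported in a neighborhood as in Proposition \ref{slopes}. Let $H=\{a\cdot\lambda+\beta=0\}$ be a polar hyperplane of $\gamma_I^N$. Then $\sum_{j>p}a_j\leq e\beta$.

Fix $i\in I$ and use \eqref{dbar} with $J=I\setminus\{i\}$. It shows that $H$ is polar for $\gamma_J^N$ or for some $\gamma^N_{J\cup\{j\}}$ with $j>p$. None of these index sets contains $i$, so $a_i\leq e\beta$ by Proposition \ref{slopes}. As $a\neq0$, it follows that $\beta>0$. For $\lambda\in\Omega_e$ we now get
\begin{equation*}
\real(a\cdot\lambda+\beta)\geq\beta-e\beta\Big(\sum_{i\leq p}\lambda_i^-+\max_{j>p}\lambda_j^-\Big)>0.
\end{equation*}
Thus $H$ does not meet $\Omega_e$. The optimality was proved in Section \ref{examples}.
\end{proof}

The proof of Theorem \ref{origin} uses two further facts. The first is algebraic. Let $A$ be a regular local ring and let $h_1,\ldots,h_m$ lie in its maximal ideal. Suppose that $\dim A<m$, or that $\dim A=m$ and $\dim A/(h)>0$. Then the local cohomology module $H^m_{(h)}(A)=\varinjlim A/(h_1^k,\ldots,h_m^k)$ is zero. This is Grothendieck's vanishing theorem in the first case and the Hartshorne--Lichtenbaum theorem, \cite{Ha}, in the second. Consequently
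\begin{equation}\label{HL}
(h_1\cdots h_m)^k\in(h_1^{k+1},\ldots,h_m^{k+1})\quad\text{for some }k.
\end{equation}

The second concerns an auxiliary holomorphic function $g\not\equiv0$. Up to a factor $g^N$, the family $|g|^{2\tau}\gamma_I^N(\lambda)$ is the family $\gamma_I^N$ of the tuple $(f,g)$, so Lemma \ref{poles} applies to it. For bounded $\lambda$ and large $\real\tau$ it is the product of $\gamma_I^N(\lambda)$ and the function $|g|^{2\tau}$. That function annihilates the currents of a given order that are supported in $\{g=0\}$, once $\real\tau$ is large enough. By the identity theorem in $\tau$ we obtain:
\begin{itemize}
\item[($*$)] If (i) holds for $f$ and for $(f,g)$, and $g$ vanishes on the support of $\gamma_I^N(0)$, then $\gamma_I^N(0)=0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{origin}]
\emph{(ii) implies (i).} We work in a small neighborhood of a point. Suppose that $H=\{a\cdot\lambda=0\}$ is polar for $\gamma_I^N$, and let $S=\{j;\,a_j>0\}$. Choose $h\not\equiv0$ that vanishes on the components of $Z_S$ of codimension less than $|S|$, but on no component of codimension $|S|$. Put $g=h\prod_{j\notin S}f_j$.

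Where $g\neq0$, the hyperplane $H$ is not polar. Indeed, at a point of $Z_S$ with $g\neq 0$ the mapping $f$ is a complete intersection and Theorem \ref{sharp} applies. Away from $Z_S$ there is no divisor with $S_E=S$, and Lemma \ref{poles} applies. The polar part of $\gamma_I^N$ at a generic point of $H$ is therefore supported in $\{g=0\}$. It is annihilated by $|g|^{2\tau}$ for large $\real\tau$, so $H\times\C$ is not polar for $|g|^{2\tau}\gamma_I^N(\lambda)$.

By Lemma \ref{poles}, any polar hyperplane of this family that contains $H\times\{0\}$ has the form $a_E\cdot\lambda+\tau\ord_E\pi^*g=0$, where $\beta_I(E)=0$ and $a_E$ is proportional to $a$. Such an $E$ is logarithmic and has $S_E=S$. By (ii) and the choice of $g$ we have $\ord_E\pi^*g=0$, so the hyperplane would be $H\times\C$. The family is hence analytic at $(\lambda,0)$ for generic $\lambda\in H$. Putting $\tau=0$ we find that $H$ is not polar for $\gamma_I^N$, a contradiction.

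\smallskip
\emph{(i) implies (ii).} Let $E$ be logarithmic, let $\pi^*(\theta_I\wedge\psi)$ have a pole along $E$, and put $S=S_E$ and $m=|S|$. Let $x$ be a smooth point of $\pi(E)$ at which $f_j\neq0$ for all $j\notin S$. Let $\chi\geq0$ be a test function with small support that equals $1$ near $x$, and put
\begin{equation*}
M(\lambda)=\int\chi\,|f|^{2\lambda}|\theta_I\wedge\psi|^2.
\end{equation*}
Then $\lambda_IM$ is a constant times $\Gamma_f^{\varphi}$, with $\varphi=\chi F\theta_I\wedge\psi\wedge\bar\psi$. It is thus analytic in a half space $\{\real\lambda_j>-2\eta\}$ with $\eta>0$.

Fix $j>p$ and put $\lambda_i=\delta>0$ for $i\neq j$. As a function of $\lambda_j$, $M$ is the Laplace transform of a positive measure. By Landau's theorem its abscissa of convergence is a singular point, so the integral converges at $\lambda_j=-\eta$. Now \eqref{necessary} gives $\eta(a_E)_j<\delta\sum_{i\neq j}(a_E)_i$ for all $\delta>0$. Hence $(a_E)_j=0$, and $S\subseteq I$.

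The form $\psi'=\theta_{I\setminus S}\wedge\psi$ is holomorphic near $x$ and has degree $n-m$. If $\dim\pi(E)<n-m$, then $\pi^*\psi'$ has vanishing pullback to $E$. Since $\pi^*\theta_S$ is a logarithmic form, $\pi^*(\theta_S\wedge\psi')$ then has no pole along $E$. Therefore $\pi(E)$ has codimension at most $m$.

Suppose that $\pi(E)$ is not a component of $Z_S$ of codimension $m$. Then \eqref{HL} applies to $f_S$ in the localization of $\cO_x$ at the prime ideal of $\pi(E)$. The denominators are invertible at generic nearby points of $\pi(E)$. After moving $x$ to such a point, and choosing $\chi$ accordingly, we have
\begin{equation*}
1=\sum_{i\in S}h_i\,f_i\prod_{j\in S\setminus\{i\}}f_j^{-k}
\end{equation*}
with $h_i$ holomorphic near $\operatorname{supp}\chi$. Inserting this in the integral we get $M=\sum_{i\in S}M_i$.

Each $\lambda_IM_i$ is of the form $\Gamma_{f^{k+1}}^{\varphi}$ and so is analytic at the origin. Moreover, the integral $M_i$ converges when $\real\lambda_i>-1/2$ and $\real\lambda_j>k/2$ for $j\in S\setminus\{i\}$. Thus $M_i$ has no pole along $\lambda_i=0$, nor along $\lambda_j=0$ for $j\notin S$. It follows that $\lambda_{S\setminus\{i\}}M_i$ is analytic at the origin.

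Apply $\prod_{i\in S}(-\partial/\partial\lambda_i)^m$ to $M=\sum M_i$, and put $\lambda_i=t>0$ for $i\in S$ and $\lambda_j=0$ for $j\notin S$. The right hand side is $O(t^{-(m+1)(m-1)})$ as $t\to0$. The left hand side is
\begin{equation*}
\int\chi\prod_{i\in S}\Big(|f_i|^{2t}\big(-\log|f_i|^2\big)^m\Big)\,|\theta_I\wedge\psi|^2,
\end{equation*}
and the integrand is non-negative since $|f_i|<1$ on $\operatorname{supp}\chi$. A neighborhood of a generic point of $E$ contributes at least
\begin{equation*}
c\int_0^{\rho_0}\rho^{Ct-1}|\log\rho|^{m^2}\,d\rho\geq c'\,t^{-m^2-1}
\end{equation*}
for small $t$, with positive constants. This contradiction proves (ii).

\smallskip
\emph{The support.} Assume (i) and (ii). Near a point where $f_i\neq0$ for some $i\in I$, the current $\gamma_I^N$ vanishes on $\{\lambda_i=0\}$ when the other $\real\lambda_j$ are large, and hence also at the origin. So $\gamma_I^N(0)$ is supported in $Z_I$.

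Near a point of $Z_I\setminus W$, condition (ii) shows that each logarithmic divisor is mapped onto a component of some $Z_S$ that is not contained in $Z_I$. A generic linear combination $g$ of $f_1,\ldots,f_p$ vanishes on none of these finitely many components. Hence $(f,g)$ satisfies (ii), and so (i). By ($*$), $\gamma_I^N(0)=0$ near that point.

\smallskip
\emph{The complete intersection property.} Condition (i) passes to subtuples containing $f_I$: put $\lambda_j=0$ and multiply $\varphi$ by $f_j^N$ for the omitted indices. Let $R_N$ be the value at the origin of $\gamma_I^N$ for the tuple $f_I$ alone. It is supported in $W$, it is $\debar$-closed by \eqref{dbar}, and $(f_1\cdots f_p)^kR_{k+1}=R_1$. Also $f_i^NR_N=0$ for $i\in I$. Indeed, if the other $\real\lambda_j$ are large, then $f_i^N\gamma_I^N$ is $\lambda_i$ times an integral that converges for $\lambda_i$ near $0$.

At generic points of $W$ the mapping $f_I$ is a complete intersection and $R_1$ is the Coleff--Herrera current. There the Poincar\'e--Lelong formula of \cite{CH} gives
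\begin{equation}\label{PL}
R_1\wedge df_I=\pm(2\pi i)^p[Z_I],\qquad df_I=df_1\wedge\cdots\wedge df_p,
\end{equation}
where $[Z_I]$ carries positive multiplicities. In particular $R_1\neq0$ at these points. By ($*$), applied to $f_I$ and $g=f_j$, no $f_j$ with $j>p$ vanishes identically on a component of $W$.

It remains to show that no $x\in W$ lies on a component of $Z_I$ of dimension larger than $n-p$. Suppose that $x$ does. Choose coordinates $(z',z'')\in\C^p\times\C^{n-p}$ centered at $x$ such that $z''$ is proper on $W$ in small polydiscs. The set $Z_I\cap\{z''=0\}$ has positive dimension at $x$. By \eqref{HL} for the ring $\cO_x/(z'')$,
\begin{equation*}
(f_1\cdots f_p)^k=\sum_ih_if_i^{k+1}+\sum_\nu z''_\nu g_\nu
\end{equation*}
with holomorphic $h_i$ and $g_\nu$. Multiply by $R_{k+1}\wedge df_I$ and push forward under $z''$. This gives
\begin{equation*}
z''_*(R_1\wedge df_I)=\sum_\nu z''_\nu\cdot z''_*(g_\nu R_{k+1}\wedge df_I).
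\end{equation*}
All the push-forwards are $\debar$-closed currents of degree zero, that is, holomorphic functions of $z''$. The right hand side vanishes at $z''=0$. By \eqref{PL} the left hand side is a non-zero constant at generic points, hence everywhere. This contradiction completes the proof.
\end{proof}

We turn to Theorem \ref{polar}. Fix $x$, $k$ and $\lambda^0$ as in the statement, and let $\fm\subset\C[s]$ be the maximal ideal of $\lambda^0$. Put
\begin{equation*}
\cM=\cO_x[F^{-1},s]\,f^s,\qquad \cN=\cD[s]\,F^kf^s\subseteq\cM.
\end{equation*}
We identify finitely generated $\cD$-modules with germs of coherent sheaves. The Artin--Rees lemma holds for finitely generated modules over $\cD[s]$ and its localization at $\fm$, because these rings are Noetherian and $\fm$ is generated by central elements. We shall use three known theorems.

\begin{itemize}
\item[(A)] (Sabbah, \cite{Sab}; Gyoja, \cite{Gy}.) There is a product $b_1$ of factors $a\cdot s+\alpha$, with $a\in\N^r$ and $\alpha>0$, such that $b_1(s)f^s\in\cD[s]Ff^s$.
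\item[(B)] (Kashiwara, \cite{Ka}.) Let $\mathrm{Db}$ be the sheaf of distributions. If $Q$ is a regular holonomic $\cD$-module, then $C(Q)=\mathcal{H}om_{\cD}(Q,\mathrm{Db})$ is a regular holonomic $\bar\cD$-module, and the evaluation map $Q\to\mathcal{H}om_{\bar\cD}(C(Q),\mathrm{Db})$ is an isomorphism.
\item[(C)] (Maisonobe, \cite{Ma}; see also \cite[Section 3]{BVWZ}.) Filter $\cD[s]$ by order, with $s$ of order $0$. If $Q$ is a subquotient of $\cN$ with a good filtration, then the support of $\gr Q$ is a finite union of sets $\Lambda_i\times V_i$. Here the $\Lambda_i$ are irreducible conic Lagrangian germs, the $V_i\subseteq\C^r$ are irreducible algebraic sets, and $\bigcup V_i$ is the zero set of $\operatorname{Ann}_{\C[s]}Q$.
\end{itemize}

For $v=g(z,s)f^s\in\cM$ let $\sigma_N(v)$ be the meromorphic continuation of the distribution $g(z,\lambda)|f|^{2\lambda}\bar F^{-N}$. The map $\sigma_N$ is $\cD[s]$-linear, with $s$ acting as $\lambda$. Since $\beta_\emptyset(E)\geq1$, Lemma \ref{poles} shows that $\sigma_N(F^kf^s)=|f|^{2\lambda}|F|^{2k}\bar F^{-N-k}$ is analytic at $\lambda^0$. Hence so is $\sigma_N(v)$ for every $v\in\cN$.

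\begin{lemma}\label{separate}
Let $\fa\subset\C[s]$ be an $\fm$-primary ideal and let $v\in\cN$. If the Taylor series of $\sigma_N(v)$ at $\lambda^0$ vanishes modulo $\fa$ for every $N$, then $v\in\fa\cN$.
\end{lemma}

\begin{proof}
Put $A=\C[s]/\fa$ and $Q=\cN/\fa\cN$. We first check that $Q$ is regular holonomic. By (A), $\cM_\fm$ is generated by $F^{-l}f^s$ for large $l$. By Artin--Rees, $\fm^L\cM_\fm\cap\cN_\fm\subseteq\fa\cN_\fm$ for some $L$. So $Q$ is a subquotient of $\cM/\fm^L\cM$, which is an iterated extension of the regular holonomic module $\cO_x[F^{-1}]f^{\lambda^0}$.

Next, $C(Q)$ has no $\bar F$-torsion. Since $\real\lambda_j^0\geq-k$, we have $b_1(\lambda^0_1+l,\ldots,\lambda^0_r+l)\neq0$ for all integers $l\geq k$. Hence $F^lf^s$ generates $Q$ over $\cD\otimes A$ for every $l\geq k$. If $u\in C(Q)$ is killed by a power of $\bar F$, then the distributions $u(\alpha F^kf^s)$, $\alpha\in A$, are supported in $\{F=0\}$. They are thus killed by a power of $F$. So $u$ vanishes on $AF^lf^s$ for large $l$, and $u=0$.

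Taylor expansion modulo $\fa$ turns $\sigma_N$ into a $\cD$-linear map $\sigma_N^A\colon Q\to\mathrm{Db}\otimes A$. Let $\cL\subseteq C(Q)$ be the $\bar\cO_x$-module generated by all $\xi\circ\sigma_N^A$, where $N\geq1$ and $\xi\colon A\to\C$ is linear. The identities
\begin{equation*}
\bar F\sigma_{N+1}=\sigma_N,\qquad
\frac{\partial}{\partial\bar z_i}\sigma_N=\sum_j(\lambda_j-N)\,
\overline{\Big(\frac{F}{f_j}\frac{\partial f_j}{\partial z_i}\Big)}\,\sigma_{N+1}
\end{equation*}
show that $\cL$ is a $\bar\cD$-module and that $\bar F\cL=\cL$.

We claim that $\cL=C(Q)$. Where $F\neq0$, the sheaf $Q=\cO\otimes Af^s$ is a flat bundle of rank $\dim A$, and $C(Q)$ is a locally free $\bar\cO$-module of the same rank. There it is generated by the $\xi\circ\sigma_1^A$, because $\sigma_1^A(f^s)$ is pointwise a unit of $A$. The quotient of $C(Q)$ by the $\bar\cD$-module that they generate is thus coherent and supported in $\{F=0\}$. For $u\in C(Q)$ we therefore have $\bar F^lu\in\cL=\bar F^l\cL$ for some $l$. As there is no $\bar F$-torsion, $u\in\cL$.

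By hypothesis the class of $v$ in $Q$ is annihilated by all elements of $\cL=C(Q)$. It is zero by (B).
\end{proof}

The next lemma is a form of Nakayama's lemma. For the Weyl algebra it is due to van der Veer, \cite{vdV}, and for Cohen--Macaulay modules it is in \cite{BVWZ}. We include a proof for germs.

\begin{lemma}\label{nakayama}
If $Q$ is a subquotient of $\cN$ and $Q=\fm Q$, then $Q_\fm=0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a quotient, we may assume that $Q_\fm$ is simple and that $Q$ embeds in it. Each element of $\C[s]$ then acts on $Q_\fm$ as zero or bijectively. So $\fp=\operatorname{Ann}_{\C[s]}Q$ is a prime ideal contained in $\fm$, and since $Q=\fm Q$, some $t\in\fm$ acts bijectively. Let $V$ be the zero set of $\fp$. By (C), the support of $\gr Q$ has a component $\Lambda\times V$.

Let $V'$ be a component of $V\cap\{t=0\}$ through $\lambda^0$, and localize $\gr Q$ at the generic point of $\Lambda\times V'$. By (C) the result has dimension one and $t$ is a parameter for it. The cokernel of $t$ on this localization thus has larger length than the kernel.

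On the other hand, the kernel and cokernel of $t$ on $\gr Q_\fm$ form the first page of the spectral sequence of the filtered complex $t\colon Q_\fm\to Q_\fm$. The filtration is good and the complex is acyclic, so the spectral sequence reaches zero after finitely many steps. Each step preserves the difference of the two localized lengths, which must therefore be zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polar}]
The left hand side of \eqref{funceq} is $b(s)\,s_I\theta_If^s$, where $s_I=s_1\cdots s_p$, and
\begin{equation*}
\sigma_N(s_I\theta_If^s)(\lambda)=\overline{\gamma_I^N(\bar\lambda)}.
\end{equation*}
The polar hyperplanes are real, so this family has the same poles as $\gamma_I^N$. It is therefore enough to prove the following for each coefficient $v\in\cM$ of $s_I\theta_If^s$: all $\sigma_N(v)$ are analytic at $\lambda^0$ if and only if $bv\in\cN$ for some $b\notin\fm$.

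If there is such a $b$, then $\sigma_N(v)=\sigma_N(bv)/b$ is analytic at $\lambda^0$, on a neighborhood of $x$ that does not depend on $N$.

Conversely, suppose that all $\sigma_N(v)$ are analytic at $\lambda^0$. By (A) there is a polynomial $b_0\neq0$ with $b_0v\in\cN$, and we may assume that $b_0\in\fm$. We have $\sigma_N(b_0v)=b_0\sigma_N(v)$. Lemma \ref{separate}, with $\fa=(b_0)+\fm^L$, thus gives
\begin{equation*}
b_0v\in b_0\cN+\fm^L\cN\quad\text{for every }L.
\end{equation*}
Let $Q$ be the submodule of $\cN/b_0\cN$ generated by the class of $b_0v$. Then $Q\subseteq\fm^L(\cN/b_0\cN)$ for all $L$, so $Q=\fm Q$ by Artin--Rees. By Lemma \ref{nakayama} there is a $b\notin\fm$ with $bb_0v\in b_0\cN$. Since $\cM$ has no $\C[s]$-torsion, $bv\in\cN$.
\end{proof}

\end{document}
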